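\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\TET}{T_{\mathrm{ET}}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par}

\title{Min-Plus without Scaling at High Accuracy:\\ From Floating-Point Weights to Integer 3SUM and Exact Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, K\"unnemann and W\k{e}grzycki gave approximation schemes for APSP and Min-Plus Convolution whose running times do not depend on the largest weight $W$. These schemes pay a factor polynomial in $1/\eps$. Meanwhile, the exact problems on small integers have been solved in truly subcubic and truly subquadratic time, by reductions that use scaling and so pay a factor $\log W$. We ask whether both factors can be avoided without losing anything in the exponent. Our results are as follows.
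\begin{itemize}
\item If every entry has at most $k$ nonzero binary digits, at arbitrary positions, then exact Min-Plus Product reduces to $\Ot(k^3)$ instances of All-Edges Exact Triangle on $\Oh(\log n)$-bit integers. Consequently, directed APSP has a strongly polynomial $(1+\eps)$-approximation that runs in the time of that integer problem, up to a factor $\polylog(n/\eps)$.
\item Min-Plus Convolution of floating-point numbers can be computed exactly in strongly polynomial time $\Oh(n^{1.922})$.
\item A $(1+\eps)$-approximation of Min-Plus Convolution needs only polylogarithmically many Min-Max Convolutions and $\Oh(n^{1.48}/\eps^{0.48})$ further time. This improves the bound $\Ot(n^{3/2}/\sqrt{\eps})$ and removes the polynomial dependence on $\eps$ from the Min-Max term.
\end{itemize}
Our algorithms are randomized. We do not improve the exponents of the Min-Max problems themselves.
\end{abstract}

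\section{Introduction}

\emph{Scaling} is the standard way to pass from equality tests to optimization. To minimize a sum of two weights from $\{1,\ldots,W\}$, one determines the optimum from the most significant bit downwards, and each step asks whether some truncated sum equals a given target. There are $\log W$ steps. This is harmless for small integers. For floating-point numbers, $\log W$ is exponential in the length of the exponent and can exceed $n$.

An algorithm is \emph{strongly polynomial} if its number of arithmetic operations is independent of $W$. Bringmann, K\"unnemann and W\k{e}grzycki~\cite{BKW} determined the price of this property for constant-factor approximations over the $(\min,+)$-semiring: the approximate problem is equivalent to the exact problem over the $(\min,\max)$-semiring. We study the price when the required accuracy is high.

\subsection{Accuracy and Range in Min-Plus Problems}

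We consider the following problems, which are defined in Appendix~\ref{app}.
\begin{itemize}[leftmargin=5mm]
\item \textbf{Shortest paths and matrix products:} APSP in directed graphs with positive weights, and the closely related \emph{Min-Plus Product}.
\item \textbf{Convolutions:} \emph{Min-Plus Convolution} and \emph{Min-Max Convolution}.
\item \textbf{Equality problems on small integers:} \emph{All-Edges Exact Triangle} and \emph{All-Numbers 3SUM}.
\end{itemize}

Zwick~\cite{Zwick} approximates APSP in time $\Ot(n^\omega\eps^{-1}\log W)$. The strongly polynomial schemes of~\cite{BKW} take time $\Ot(n^{(3+\omega)/2}/\eps)$ for APSP and $\Ot(n^{3/2}/\sqrt\eps)$ for Min-Plus Convolution. At $\eps=1/n$, neither beats brute force.

For a long time nothing better could be expected in this regime, because a polynomially small $\eps$ solves the exact problem on polynomially bounded integers. Then Alman and Vassilevska Williams~\cite{AV} solved Exact Triangle in truly subcubic time and 3SUM in truly subquadratic time. For integer 3SUM, time $\Oh(n^{1.921})$ has since been reached~\cite{CIMY,S3}. These results transfer to integer Min-Plus problems by scaling. They also transfer to real weights, but the reductions known to us give smaller savings there~\cite{AV,EZ}. This raises our main question:

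\begin{center}
\emph{Can Min-Plus problems on floating-point numbers be solved to high accuracy,\\ in strongly polynomial time, at the exponent of the equality problems on small integers?}
\end{center}

\subsection{Our Results}

The answer is yes. Call a number \emph{$k$-sparse} if it is a sum of at most $k$ terms $\pm2^e$ with distinct integers $e$. A floating-point number with a $b$-bit mantissa is $(b+1)$-sparse, whatever its exponent. Let $\TET(n)\ge n^2$ be the time for All-Edges Exact Triangle on $n\times n$ matrices of $\Oh(\log n)$-bit integers. It is truly subcubic~\cite{AV,VW18}. Our first theorem replaces the factor $\log W$ of scaling by a function of the number of nonzero digits.

\begin{theorem}\label{thm:exact}
If all finite entries are $k$-sparse, then Min-Plus Product can be solved exactly in time $\Ot(k^3\,\TET(n))$, and Min-Plus Convolution can be solved exactly in time $\Oh(k^3n^{1.922})$.
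\end{theorem}

Negative entries are allowed. For mantissas of $\Oh(\log n)$ bits the overhead is polylogarithmic, and the convolution takes time $\Oh(n^{1.922})$. Repeated squaring then gives the following.

\begin{theorem}\label{thm:apsp}
$(1+\eps)$-Approximate Directed APSP is in strongly polynomial time $\TET(n)\cdot\polylog(n/\eps)$.
\end{theorem}

So for sufficiently small $\eps=n^{-\Oh(1)}$, the strongly polynomial problem lies between exact integer APSP and integer All-Edges Exact Triangle. Any future improvement for the latter carries over with no loss in the exponent.

For convolution we also improve the trade-off between time and accuracy.

\begin{theorem}\label{thm:apx}
$(1+\eps)$-Approximate Min-Plus Convolution reduces to $\Oh(\log^2 n)$ Min-Max Convolutions of length $n$ and additional strongly polynomial time $\Oh(n^{1.48}/\eps^{0.48})$.
\end{theorem}

Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU} compute a Min-Max Convolution in time $\Oh(n^{3/2-\delta})$ for some constant $\delta>0$. With their algorithm and Theorem~\ref{thm:exact}, the total time is
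\[
\Ot(n^{3/2-\delta})+\Oh\big(\min\{n^{1.48}/\eps^{0.48},\;n^{1.922}\}\big).
\]
This is polynomially below $n^{3/2}/\sqrt\eps$ for every $\eps$. Theorem~\ref{thm:apx} also sharpens the equivalence of~\cite{BKW}, which loses a factor polynomial in $1/\eps$.

\begin{corollary}\label{cor:equ}
Let $a\ge0$ and $c\ge1.48+0.48a$, and put $\eps=n^{-a}/10$. Then $(1+\eps)$-Approximate Min-Plus Convolution is in randomized strongly polynomial time $\Ot(n^c)$ if and only if Min-Max Convolution is in randomized time $\Ot(n^c)$.
\end{corollary}

\paragraph{What we do not prove.}
The main question left by~\cite{BKW} is whether directed APSP has a strongly polynomial scheme running in time $\Ot(n^\omega/\eps)$. We do not answer it, and we do not speed up Min-Max Product or Min-Max Convolution. Theorem~\ref{thm:exact} does not cover arbitrary reals. The exponent of our 3SUM subroutine is not new either.

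\subsection{Technical Overview}

The Sum-to-Max-Covering of~\cite{BKW} approximates a sum by $\Ot(1/\eps)$ maxima. Our main tool is an exact counterpart, which expresses a comparison by few equalities between small integers. The symbol $\bot$ marks an entry that satisfies no equation.

\begin{theorem}[Comparison-to-Equality-Covering]\label{thm:cover}
Let $A,B,T$ be vectors of length at most $N$, and let $k\le N$. Suppose that the entries of $A$ and $B$ are $k$-sparse, and that each entry of $T$ is given as a sum of two $k$-sparse numbers. In time $\Ot(k^3N)$ we can compute vectors $A^{(\ell)},B^{(\ell)},T^{(\ell)}$ for $1\le\ell\le s=\Oh(k^3\log^2N)$, whose entries are $\Oh(\log N)$-bit integers or $\bot$, such that with high probability, for all $i,j,o$,
\[
A[i]+B[j]<T[o]\quad\Longleftrightarrow\quad\exists\ell:\ A^{(\ell)}[i]+B^{(\ell)}[j]=T^{(\ell)}[o].
\]
\end{theorem}

A strict inequality is always certified by an equation between truncations at some bit position $t$. The difficulty is that $t$ depends on the triple, so we cannot afford one instance per position. However, $t$ can be chosen next to a nonzero digit of one of the three numbers. The other two numbers have only $\Oh(k)$ distinct truncations each, and each truncation is valid on an interval of positions. We guess the digit and the two truncations. That $t$ lies in both intervals is checked by two further equations, using dyadic decompositions. Triples with unrelated values of $t$ then share one instance.

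For Theorem~\ref{thm:apx}, summands of very different size are handled as in~\cite{BKW}. Summands of similar size split into one subproblem per order of magnitude. In~\cite{BKW}, such a subproblem has $m$ relevant inputs but up to $n$ outputs, and it is solved by FFT or by trying all $m^2$ pairs. We first compute one Min-Max Convolution, which assigns every \emph{output} to a single order of magnitude. The subproblems then become sparse in all three sequences, and a subquadratic 3SUM algorithm applies.

\subsection{Further Related Work}

\paragraph{Inequalities and equalities.}
Certifying an inequality by an equation between truncations is due to Vassilevska Williams and Williams~\cite{VW13}, with overhead $\Oh(\log W)$. Majdoddin~\cite{Maj} uses reductions of this type to keep the full savings of Exact Triangle for integer APSP. Vassilevska Williams and Xu~\cite{VX} reduce Min-Max Product to colored triangle problems. Min-Max Product is essentially a special case of Theorem~\ref{thm:exact} with $k=1$. Reductions for arbitrary real weights, based on Fredman's trick, were developed by Chan, Vassilevska Williams and Xu~\cite{CVX}.

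\paragraph{Min-Max problems.}
The classical bounds are $\Ot(n^{3/2})$ for convolution~\cite{Kos} and $\Ot(n^{(3+\omega)/2})$ for the product~\cite{DP}. Both have recently been improved~\cite{FJPU,MM}. Lincoln, Polak and Vassilevska Williams~\cite{LPV} solve Monochromatic Convolution by using FFT for large color classes and 3SUM for small ones. Section~\ref{sec:apx} applies their idea with orders of magnitude as colors.

\paragraph{3SUM.}
The approach through selected entries of a subset convolution is due to Chan, Itakura, Ma and Yu~\cite{CIMY}, and the exponent $1.921$ is from~\cite{S3}. We need an answer for every target, and the generic reduction from the decision problem halves the savings. We therefore include a complete proof of the version that we use.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:exact} derives Theorems~\ref{thm:exact} and~\ref{thm:apsp} from the covering theorem, which is proved in Section~\ref{sec:cover}. Section~\ref{sec:apx} treats approximate convolution, and Section~\ref{sec:3sum} contains the 3SUM algorithm.

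\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are binary, and $H$ is the binary entropy function. The notation $\Ot$ hides polylogarithmic factors in the input length, but never factors depending on $W$. We assume $\eps\le1/10$. Running times are expectations. \emph{With high probability} means with error at most $n^{-\gamma}$, for an arbitrarily large constant $\gamma$.

A constant number of equations $f_r(a)+g_r(b)=h_r(c)$ between $\Oh(\log n)$-bit integers can be merged into one such equation, by writing them as the digits of a number in a sufficiently large base. We call this \emph{packing}. We also use the following lemma, proved in Section~\ref{sec:3sum}.

\begin{lemma}\label{lem:3sum}
All-Numbers 3SUM on sets of at most $m\le N$ integers from $[-N,N]$ can be solved in time $\Oh(m^{1.9215}\polylog N)$, with error probability $N^{-\gamma}$ for any constant $\gamma$.
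\end{lemma}

\subsection{Machine Model and Input Format}

We use the model of~\cite{BKW}. A floating-point number consists of an $\Oh(\log n)$-bit mantissa and an exponent, and an operation on such numbers costs one step. A $k$-sparse number is given as the list of its signs and exponents. Exponents are only added, subtracted and compared. All other computation takes place on $\Oh(\log n)$-bit words, so long words give no parallelism. An exact algorithm returns, for every output, an index attaining the minimum.

\section{Strongly Polynomial Min-Plus Product, Convolution and APSP}\label{sec:exact}

We treat products and convolutions together. For an \emph{output} $o$ and an \emph{inner index} $x$, let $S(o,x)$ be the corresponding sum. For products, $o=(i,j)$ and $S(o,x)=A[i,x]+B[x,j]$. For convolutions, $S(o,x)=A[x]+B[o-x]$, where $0\le x\le o$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
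If $k>n$, brute force meets the bounds, so assume $k\le n$. Let $E$ be the largest exponent in the input, and replace $\infty$ by $2^{E+4}$. Finite entries have absolute value below $2^{E+1}$. Hence every sum involving $\infty$ remains larger than every finite sum.

Choose a random permutation $\pi$ of the inner indices $\{0,\ldots,n-1\}$. We maintain a candidate $x_o$ for each output. The procedure $\textsc{Query}(h,u)$ receives an integer $h$ and one integer $u_o$ per output. For each $o$, it decides whether some $x$ satisfies
\begin{equation}\label{eq:query}
S(o,x)<S(o,x_o)\qquad\text{and}\qquad\lfloor\pi(x)/2^h\rfloor=u_o.
\end{equation}
To implement it, set $T[o]:=S(o,x_o)$ and apply Theorem~\ref{thm:cover}, viewing matrices as vectors. The second condition in~\eqref{eq:query} is an equation between a value known to the entry of $A$ and a value known to the entry of $T$. We pack it into each of the $s$ layers.

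For products, each layer is now an instance of All-Edges Exact Triangle. For convolutions, we also pack the equation that the two indices sum to $o$, and each layer becomes an instance of All-Numbers 3SUM of size $n$. The answer for $o$ is the disjunction over the layers.

\begin{algorithm}[h]
\caption{$\textsc{SparseMinPlus}(A,B)$}\label{alg:exact}
\begin{algorithmic}[1]
\State Choose $\pi$ at random, and set $x_o:=0$ for all $o$
\Loop
\State Set $u_o:=0$ for all $o$, and run $\textsc{Query}(\lceil\log n\rceil,u)$
\State Call $o$ \emph{active} if its answer is yes; \textbf{if} no output is active \textbf{then return} $(x_o)_o$
\For{$h=\lceil\log n\rceil-1,\ldots,0$}
\State Run $\textsc{Query}(h,2u)$
\State For each active $o$, set $u_o:=2u_o$ if its answer is yes, and $u_o:=2u_o+1$ otherwise
\EndFor
\State Set $x_o:=\pi^{-1}(u_o)$ for each active $o$
\EndLoop
\end{algorithmic}
\end{algorithm}

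One round of Algorithm~\ref{alg:exact} replaces $x_o$ by the first index, in the order given by $\pi$, whose sum is strictly smaller. An inactive output is therefore optimal.

Every index chosen in this way has a smaller sum than all indices preceding it in the order. The $r$-th index of a random order has this property with probability at most $1/r$. After breaking ties in a fixed way these events are independent. So with high probability there are $\Oh(\log n)$ rounds. This use of a random order is standard; see~\cite{Chan}.

In total we solve $\Oh(s\log^2n)=\Oh(k^3\log^4n)$ integer instances. For convolutions, Lemma~\ref{lem:3sum} gives time $\Oh(k^3n^{1.922})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apsp}]
Let $R=\lceil\log n\rceil$ and $b=\lceil\log(2(R+1)/\eps)\rceil$. Take the weight matrix with zero diagonal, and round every entry up to a $b$-bit mantissa. Then repeat the following $R$ times: square the matrix exactly by Theorem~\ref{thm:exact} with $k=b+1$, and round every entry up again.

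Each rounding loses a factor of at most $1+2^{-b}$. By induction, after $r$ squarings each entry is at least the true distance. It is also at most $(1+2^{-b})^{r+1}$ times the length of a shortest path with at most $2^r$ edges. Finally, $(1+2^{-b})^{R+1}\le e^{\eps/2}\le1+\eps$.
\end{proof}

\section{Comparison-to-Equality-Covering}\label{sec:cover}

We prove Theorem~\ref{thm:cover} in three steps. We first shorten the exponents. We then find a position that certifies a given inequality. Finally, we combine all positions into few layers.

Throughout, $a$, $b$ and $c$ denote entries of $A$, $B$ and $T$. The number $c$ is kept as a list of at most $2k$ terms, in which each exponent occurs at most twice. Thus
\begin{equation}\label{eq:digits}
a+b-c=\sum_e\kappa_e2^e\qquad\text{with integers }|\kappa_e|\le4.
\end{equation}

\subsection{Compressing the Exponents}

\begin{lemma}\label{lem:compress}
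In time $\Ot(kN)$ we can change the exponents so that they lie in $\{2,\ldots,L-1\}$ for some $L=\Oh(kN)$, while preserving the sign of every $a+b-c$.
\end{lemma}

\begin{proof}
Sort the distinct exponents that occur in $A$, $B$ and $T$. Cut the list into \emph{runs} wherever two consecutive exponents differ by at least $3$.

Consider a run with smallest exponent $f$. Its contribution to~\eqref{eq:digits} is an integer multiple of $2^f$. All lower runs together contribute less than $4\cdot2^{f-2}=2^f$ in absolute value. So the sign of $a+b-c$ is the sign of the highest nonzero contribution of a run, and it is zero if there is none.

This description remains valid if we translate the runs, as long as they keep their order and stay at distance at least $3$. Translate them so that the smallest exponent is $2$ and consecutive runs are at distance exactly $3$. There are at most $4kN$ exponents, so $L=\Oh(kN)$.
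\end{proof}

\subsection{Certifying Positions}

For an integer $t\ge0$, let $v_{\ge t}$ be the sum of those terms of $v$ whose exponent is at least $t$. The \emph{own positions} of $v$ are the numbers $e$, $e-1$ and $e-2$, where $e$ ranges over the exponents of $v$. Each entry has at most $6k$ own positions, all in $\{0,\ldots,L-1\}$.

\begin{lemma}\label{lem:position}
We have $a+b<c$ if and only if there are $\delta\in\{4,\ldots,10\}$ and an own position $t$ of $a$, $b$ or $c$ with
\begin{equation}\label{eq:cert}
a_{\ge t}+b_{\ge t}-c_{\ge t}+\delta2^t=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_t:=(a_{\ge t}+b_{\ge t}-c_{\ge t})/2^t$. This is an integer, and $\Delta_t=2\Delta_{t+1}+\kappa_t$. The omitted terms sum to less than $4\cdot2^t$ in absolute value. Hence $\Delta_t\le-4$ implies $a+b<c$.

Conversely, let $a+b<c$. All exponents are at least $2$, so $\Delta_0=a+b-c\le-4$. Also $\Delta_t=0$ for $t\ge L$. Let $t$ be maximal with $\Delta_t\le-4$. Then $\Delta_{t+1}\ge-3$, and so $\Delta_t\ge-10$. This gives~\eqref{eq:cert} with $\delta=-\Delta_t$.

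Suppose that $\kappa_t=\kappa_{t+1}=\kappa_{t+2}=0$. Then $\Delta_t$ is a multiple of $8$, so $\Delta_t=-8$ and $\Delta_{t+1}=-4$. This contradicts the maximality of $t$. Hence one of the three numbers has a term with exponent $t$, $t+1$ or $t+2$, and $t$ is an own position of that number.
\end{proof}

\subsection{Proof of Comparison-to-Equality-Covering}

The exponents of an entry $v$ cut $\{0,\ldots,L-1\}$ into at most $2k+1$ intervals, on each of which $v_{\ge t}$ is constant. Partition each of these into dyadic intervals $[u2^h,(u+1)2^h)$, using at most two of each \emph{height} $h\le\lceil\log L\rceil$. We call them the \emph{pieces} of $v$. Every position lies in exactly one piece of $v$, and $v$ has at most $4k+2$ pieces of each height.

A \emph{test} consists of the following choices:
\begin{enumerate}[label=(\roman*)]
\item one of the vectors $A,B,T$, called the \emph{owner}, and an index $\nu\le6k$;
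\item a number $\delta\in\{4,\ldots,10\}$;
\item for each of the two other vectors, a height $h$ and an index $\mu\le4k+2$.
\end{enumerate}
There are $\Oh(k^3\log^2N)$ tests. In a test, each entry $v$ of the owner selects its $\nu$-th own position $t$ and sets $v^*:=v_{\ge t}$. Each entry $v$ of another vector selects its $\mu$-th piece of height $h$, and $v^*$ is the value of the truncation on that piece. An entry with nothing to select becomes $\bot$.

Let $[u2^h,(u+1)2^h)$ and $[u'2^{h'},(u'+1)2^{h'})$ be the pieces selected by the two non-owners in a triple $(a,b,c)$. The triple \emph{passes} the test if
\begin{equation}\label{eq:test}
\lfloor t/2^h\rfloor=u,\qquad\lfloor t/2^{h'}\rfloor=u',\qquad a^*+b^*-c^*+\delta2^t=0.
\end{equation}

\begin{claim}\label{cla:pass}
A triple passes some test if and only if $a+b<c$.
\end{claim}

\begin{proof}
The first two equations say that $t$ lies in both selected pieces. If they hold, the third equation is~\eqref{eq:cert}, so passing implies $a+b<c$. Conversely, take $t$ and $\delta$ from Lemma~\ref{lem:position}. Choose as owner the vector whose entry has $t$ as an own position. For the other two entries, choose the pieces that contain $t$. The triple passes this test.
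\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The position $t$ depends only on the owner's entry. So each equation in~\eqref{eq:test} has the form $f(a)+g(b)=f'(c)$. The first two involve $\Oh(\log N)$-bit integers.

The left side of the third equation has absolute value at most $2^{L+4}$. If it is nonzero, it has at most $L+4$ prime factors. Choose a random prime $p\in[N^{\gamma'},2N^{\gamma'}]$, for a large constant $\gamma'$. There are only polynomially many triples and tests. By a union bound, with high probability $p$ divides none of the nonzero left sides, and we may test the third equation modulo $p$.

For residues in $\{0,\ldots,p-1\}$, the congruence $f(a)+g(b)\equiv f'(c)$ holds if and only if $f(a)+g(b)$ equals $f'(c)$ or $f'(c)+p$. We create one layer for each test and each of these two cases, and pack the three equations. Claim~\ref{cla:pass} gives the stated equivalence.

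A residue $2^e\bmod p$ takes $\Oh(\log L)$ operations. So the pieces of all entries and the residues of all truncations can be computed in time $\Ot(kN)$. After that, each layer takes time $\Ot(N)$.
\end{proof}

\section{Strongly Polynomial Approximation for Min-Plus Convolution}\label{sec:apx}

Let $A,B$ have positive entries, and let $C$ be their Min-Plus Convolution. If $\eps<1/n$, then Theorem~\ref{thm:exact} already meets the time bound of Theorem~\ref{thm:apx}. So let $\eps\ge1/n$. By decreasing $\eps$ by less than a factor $2$, we may assume that it is a power of two.

A pair $(i,j)$ is \emph{optimal} for $o=i+j$ if $A[i]+B[j]=C[o]<\infty$. It is \emph{distant} if its two summands differ by a factor of at least $2/\eps$, and \emph{close} otherwise. Before every Min-Max Convolution we replace the entries by their ranks.

\subsection{Distant Summands}

This case follows~\cite{BKW}, and uses their Distant Covering Lemma.

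\begin{lemma}[\cite{BKW}]\label{lem:distant}
Given a set $Z$ of $n$ positive numbers, in time $\Oh(n\log n\log\frac1\eps)$ one can compute $\Oh(\log n\log\frac1\eps)$ pairs $(X_\ell,Y_\ell)$ of subsets of $Z$ with the following properties. Any $x\in X_\ell$ and $y\in Y_\ell$ differ by a factor greater than $1/\eps$. Every pair $x,y\in Z$ with $y/x\ge2/\eps$ lies in some $X_\ell\times Y_\ell$.
\end{lemma}

Apply the lemma to the finite entries of $A$ and $B$. For each $\ell$, keep the entries of $A$ in $X_\ell$ and the entries of $B$ in $Y_\ell$, set all others to $\infty$, and compute the Min-Max Convolution. Do the same with $X_\ell$ and $Y_\ell$ exchanged. Let $\tilde C_1$ be $1+\eps$ times the entrywise minimum of the results.

For every pair that is kept, the sum is less than $1+\eps$ times the maximum. Hence $\tilde C_1\ge C$. If a distant pair is optimal for $o$, it is kept at least once, and so $\tilde C_1[o]\le(1+\eps)C[o]$.

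\subsection{Close Summands}

We first solve instances in which the inputs and the requested outputs are all sparse. Write $c_0=1.9215$.

\begin{lemma}\label{lem:sparse}
Let $I,J,K\subseteq\{0,\ldots,n-1\}$ have total size $m$. Let $a_i$ for $i\in I$ and $b_j$ for $j\in J$ be integers in $[0,w]$, where $1\le w\le n^{\Oh(1)}$. The values $\min\{a_i+b_j: i\in I,\ j\in J,\ i+j=o\}$ for all $o\in K$ can be computed in time $m\,(nw)^{1-1/c_0}\polylog n$.
\end{lemma}

\begin{proof}
One method is to multiply $\sum_iX^iY^{a_i}$ and $\sum_jX^jY^{b_j}$ by FFT. This takes time $\Ot(nw)$.

For a second method, let $\mu_t[o]$ be the minimum for the weights $\lfloor a_i/2^t\rfloor$ and $\lfloor b_j/2^t\rfloor$. If $2^t>w$, then $\mu_t[o]\in\{0,\infty\}$, and one instance of All-Numbers 3SUM determines it. A finite value $\mu_t[o]$ lies in $2\mu_{t+1}[o]+\{0,1,2\}$. After packing the index equation with the weight equation, each of these three cases is an instance of All-Numbers 3SUM of size at most $m$. The smallest case that is attained gives $\mu_t[o]$. There are $\Oh(\log n)$ values of $t$, so Lemma~\ref{lem:3sum} gives time $m^{c_0}\polylog n$.

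We run the faster method. Its time is as claimed, because $\min\{nw,m^{c_0}\}\le(nw)^{1-1/c_0}\,m$.
\end{proof}

\begin{algorithm}[h]
\caption{$\textsc{CloseSummands}(A,B,\eps)$}\label{alg:close}
\begin{algorithmic}[1]
\State Let $M$ be the Min-Max Convolution of $A$ and $B$, and set $\tilde C_2[o]:=\infty$ for all $o$
\For{each integer $e$ for which $K_e:=\{o:2^e\le M[o]<2^{e+1}\}$ is nonempty}
\State $q:=\eps2^{e-1}$
\State $I_e:=\{i:q<A[i]<2^{e+2}\}$, \ $J_e:=\{j:q<B[j]<2^{e+2}\}$
\State Apply Lemma~\ref{lem:sparse} to $I_e,J_e,K_e$ with weights $\lceil A[i]/q\rceil$ and $\lceil B[j]/q\rceil$
\State For each $o\in K_e$, let $\tilde C_2[o]$ be $q$ times the result
\EndFor
\State \Return $\tilde C_2$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:close}
Algorithm~\ref{alg:close} returns $\tilde C_2\ge C$. If a close pair is optimal for $o$, then $\tilde C_2[o]\le(1+\eps)C[o]$. The algorithm uses one Min-Max Convolution and time $\Oh(n^{1.48}/\eps^{0.48})$.
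\end{lemma}

\begin{proof}
All weights are rounded up, so $\tilde C_2\ge C$. Let $(i,j)$ be close and optimal for $o$, and let $o\in K_e$. Since $M[o]\le C[o]\le2M[o]$, both summands are below $2^{e+2}$. The larger summand is at least $M[o]\ge2^e$, so the smaller one exceeds $\eps2^{e-1}=q$. Hence $i\in I_e$ and $j\in J_e$. Rounding adds less than $2q=\eps2^e\le\eps C[o]$.

The rounded weights are at most $w=8/\eps$. Each output lies in at most one set $K_e$. Each index lies in $\Oh(\log\frac1\eps)$ of the sets $I_e$, and likewise for the sets $J_e$. So the subproblems have total size $\Oh(n\log\frac1\eps)$. After sorting $A$, $B$ and $M$, each of these sets is a contiguous range and can be found by binary search.

By Lemma~\ref{lem:sparse}, the total time is $n\,(n/\eps)^{1-1/c_0}\polylog n$. The claim follows from $1-1/c_0<0.4796$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:apx}}

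Return the entrywise minimum of $\tilde C_1$ and $\tilde C_2$. It is at least $C$. Every finite output has an optimal pair, which is either distant or close, so the result is at most $(1+\eps)C$. The number of Min-Max Convolutions is $\Oh(\log n\log\frac1\eps)=\Oh(\log^2n)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:equ}]
One direction is Theorem~\ref{thm:apx}. The other is the reduction of~\cite{BKW}, which we recall. Given a Min-Max instance with result $M$, replace each entry $v$ by $4^v$. A $1.1$-approximation of the Min-Plus Convolution lies between $4^{M[o]}$ and $2.2\cdot4^{M[o]}$, and so determines $M[o]$.
\end{proof}

\section{All-Numbers 3SUM}\label{sec:3sum}

This section proves Lemma~\ref{lem:3sum} by the subset convolution method of~\cite{CIMY,S3}. Let $A,B,C$ be the three sets. We mark a target $c\in C$ only after finding $a\in A$ and $b\in B$ with $a+b=c$. So there are no false positives.

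\paragraph{Parameters.}
Let $r\ge1$ be minimal with $\binom{14r}{2r}\ge m^2$. Put
\[
d=14r,\qquad Z=\binom{d}{2r},\qquad D=\binom{2r}{r},\qquad V=ZD,\qquad P=\lceil\lambda\sqrt V\,\rceil,
\]
where $\lambda$ is a sufficiently large constant multiple of $\log N$. Then $Z=\Oh(m^2)$, and $V$ is the number of ordered pairs of disjoint $r$-subsets of $[d]=\{1,\ldots,d\}$. If $P>Z$, then $r=\Oh(\log\log N)$ and $m\le\polylog N$, and we use brute force. So assume $P\le Z$.

Call a target \emph{popular} if it has at least $m^2/P$ representations $a+b$. For each target we try $\Oh((P/m)\log N)$ random elements of $A$. This marks all popular targets with high probability, in time $P\polylog N$.

\subsection{One Trial}

Choose a random prime $p\in[P,2P]$, and then independent uniform $\rho_1,\ldots,\rho_d,\alpha,\beta\in\mathbb Z_p$. For $x\subseteq[d]$, put $h(x)=\sum_{l\in x}\rho_l$. For $r$-subsets $x$ and $y$, we say that $a\in A$ is \emph{attached} to $x$ if $a\equiv h(x)+\alpha$, and that $b\in B$ is \emph{attached} to $y$ if $b\equiv h(y)+\beta$. All congruences are modulo $p$. Let
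\[
\mathcal W=\{z\subseteq[d]:|z|=2r\text{ and }h(z)+\alpha+\beta\equiv c\text{ for some }c\in C\}.
\]
A \emph{tuple at $z$} is a triple $(x,a,b)$ such that $x$ is an $r$-subset of $z$, the element $a$ is attached to $x$, and $b$ is attached to $z\setminus x$.

For every $z\in\mathcal W$, the trial computes the number of tuples at $z$, the sum of their values $a$, and the sum of their values $b$. If there is exactly one tuple, this reveals $a$ and $b$. We then mark $a+b$ if it belongs to $C$.

\begin{claim}\label{cla:success}
A target $c\in A+B$ that is not popular is marked with probability $\Omega(1/\lambda^2)$.
\end{claim}

\begin{proof}
Fix a representation $c=a+b$. Let $Q$ be the number of pairs $(a',b')\in A\times B$ with $a'+b'\equiv c$. Call $p$ \emph{good} if $Q\le P/(4D)$, no other element of $A$ is congruent to $a$, and no other element of $B$ is congruent to $b$.

A fixed nonzero integer of absolute value at most $3N$ is divisible by $p$ with probability $\Oh(\log N/P)$. Hence $\mathbb E[Q]=\Oh(m^2\log N/P)$. We have $P^2\ge\lambda^2m^2D$ and $P\ge\lambda m$. By Markov's inequality and a union bound, $p$ fails to be good with probability $\Oh(\log N/\lambda^2+\log N/\lambda)$, which is at most $1/2$. Fix a good prime.

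For disjoint $r$-subsets $x,y$, let $E_{x,y}$ be the event that $a$ is attached to $x$ and $b$ is attached to $y$. It has probability $p^{-2}$. It only determines $\alpha$ and $\beta$ in terms of $\rho$, so conditioned on it, $\rho$ is still uniform. We condition on $E_{x,y}$ and bound two failure probabilities.

\emph{Another event $E_{x',y'}$ occurs.} This requires $h(x')\equiv h(x)$ and $h(y')\equiv h(y)$. Identify sets with their indicator vectors. The probability is at most $1/p$, and it equals $p^{-2}$ if $x'-x$ and $y'-y$ are linearly independent over $\mathbb Z_p$.

A dependence reads $ux+vy=ux'+vy'$ with $(u,v)\ne(0,0)$. If $u$, $v$ and $0$ are distinct, it forces $(x',y')=(x,y)$. Otherwise it forces $x'=x$, or $y'=y$, or $x'\cup y'=x\cup y$. These three cases contain at most $2\binom{d-r}{r}+D\le3\sqrt V$ pairs. So the failure probability is at most $V/p^2+3\sqrt V/p\le1/4$.

\emph{There is another tuple $(x',a',b')$ at $z=x\cup y$.} Every tuple at $z$ satisfies $a'+b'\equiv c$. If $x'=x$, then $(a',b')=(a,b)$ because $p$ is good. If $x'\ne x$, then $a'-a\equiv h(x')-h(x)$, which has probability $1/p$ for each of the $Q$ possible pairs. So the failure probability is at most $DQ/p\le1/4$.

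If $E_{x,y}$ occurs without either failure, then $z\in\mathcal W$ and $c$ is marked. These events are disjoint for different pairs $(x,y)$, because the first failure is excluded. Their total probability is at least $V/(2p^2)=\Omega(1/\lambda^2)$.
\end{proof}

Therefore $\Oh(\lambda^2\log N)$ independent trials achieve the required error probability.

\subsection{Running Time}

In this subsection, $\Ot$ hides factors $\polylog N$. Note that $d=\Oh(\log N)$.

\paragraph{Listing $\mathcal W$.}
For a $2r$-subset $z$, let $q$ be minimal with $\binom qj\ge P$, where $j=|z\cap[q]|$. Such a $q$ exists because $P\le Z$. Increasing $q$ by one multiplies this binomial coefficient by at most $d$, so $\binom qj\le dP$.

We go through all pairs $(q,j)$ with $P\le\binom qj\le dP$ and $0\le2r-j\le d-q$. For each, we sort the $j$-subsets of $[q]$ by their value under $h$. There are at most $Z/P$ subsets of $[d]\setminus[q]$ of size $2r-j$. For each of them and each distinct residue of $C$, we look up all matching $j$-subsets. This finds every member of $\mathcal W$, each at most $\Oh(d^2)$ times, in time $\Ot(P+mZ/P+|\mathcal W|)$. Since $h(z)+\alpha+\beta$ is uniform,
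\[
\mathbb E|\mathcal W|\le mZ/P\le Z/\sqrt D=\Ot(Z2^{-r}).
\]

\paragraph{Counting tuples.}
Each of the three quantities needed at $z$ has the form $\sum_{x\subseteq z}f(x)g(z\setminus x)$, where $f$ and $g$ are supported on $r$-subsets. After grouping $A$ and $B$ by residue, a value of $f$ or $g$ takes time $\Ot(1)$. Put $\hat f(v)=\sum_{x\subseteq v}f(x)$, and define $\hat g$ likewise. By inclusion--exclusion,
\[
\sum_{v\subseteq z}(-1)^{|z\setminus v|}\hat f(v)\hat g(v)=\sum_{x\cup y=z}f(x)g(y)=\sum_{x\subseteq z}f(x)g(z\setminus x).
\]
The last step uses that two $r$-subsets covering a $2r$-set are disjoint.

Let $\mathcal D$ be the family of all subsets of members of $\mathcal W$. It can be generated by repeatedly deleting single elements, in time $\Ot(|\mathcal D|)$. To compute $\hat f$ on $\mathcal D$, we go through $l=1,\ldots,d$ and add the current value at $v\setminus\{l\}$ to the value at $v$, for every $v\in\mathcal D$ that contains $l$. The signed sum is computed in the same way, with subtraction. This is trimmed M\"obius inversion~\cite{BHKK}, and it takes time $\Ot(|\mathcal D|)$.

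\paragraph{The size of $\mathcal D$.}
A member of $\mathcal D$ either arises from a member of $\mathcal W$ by deleting at most $r/8$ elements, or has size less than $15r/8$. Hence
\[
|\mathcal D|\le|\mathcal W|\cdot2^{2rH(1/16)}+2^{14rH(15/112)}.
\]
Numerically,
\[
2H(1/16)<0.6746,\qquad14H(15/112)<7.954,\qquad8.2834<14H(1/7)<8.2835.
\]
Moreover, $2^{14rH(1/7)}/(d+1)\le Z\le2^{14rH(1/7)}$. So $\mathbb E|\mathcal D|=\Ot(Z\,2^{-0.3254r})$, and this also dominates $P=\Ot(\sqrt Z\,2^r)$.

Finally, $Z=\Oh(m^2)$ and $2^r\ge m^{2/8.2835}$. Since $2\cdot0.3254/8.2835>0.0785$, a trial takes expected time $\Ot(m^{1.9215})$. This proves Lemma~\ref{lem:3sum}. \qed

\begin{thebibliography}{99}\small
\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{EZ} I.~Barouch Essayag and A.~L.~Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
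\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. Trimmed Moebius inversion and graphs of bounded degree. \emph{Theory Comput. Syst.}, 2010.
\bibitem{BKW} K.~Bringmann, M.~K\"unnemann, and K.~W\k{e}grzycki. Approximating APSP without scaling: Equivalence of approximate min-plus and exact min-max. STOC 2019; arXiv:1907.11078.
\bibitem{Chan} T.~M.~Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.}, 1999.
\bibitem{CIMY} T.~M.~Chan, R.~Itakura, Z.~Ma, and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem{CVX} T.~M.~Chan, V.~Vassilevska Williams, and Y.~Xu. Hardness for triangle problems under even more believable hypotheses: Reductions from real APSP, real 3SUM, and OV. STOC 2022.
\bibitem{DP} R.~Duan and S.~Pettie. Fast algorithms for (max, min)-matrix multiplication and bottleneck shortest paths. SODA 2009.
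\bibitem{FJPU} N.~Fischer, C.~Jin, A.~Polak, and P.~Uzna\'nski. Text-to-pattern Hamming distances in time $O(n^{3/2-\epsilon})$. arXiv:2612.33667, 2026. Theorem~5.2.
\bibitem{Kos} S.~R.~Kosaraju. Efficient tree pattern matching. FOCS 1989.
\bibitem{LPV} A.~Lincoln, A.~Polak, and V.~Vassilevska Williams. Monochromatic triangles, intermediate matrix products, and convolutions. ITCS 2020.
\bibitem{Maj} R.~Majdoddin. Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP. arXiv:2610.17420, 2026.
\bibitem{VW13} V.~Vassilevska Williams and R.~Williams. Finding, minimizing, and counting weighted subgraphs. \emph{SIAM J. Comput.}, 2013.
\bibitem{VW18} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM}, 2018.
\bibitem{VX} V.~Vassilevska Williams and Y.~Xu. Monochromatic triangles, triangle listing and APSP. FOCS 2020.
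\bibitem{Zwick} U.~Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM}, 2002.
\bibitem{S3} \emph{3SUM in $O(n^{1.921})$ time via selected-entries subset convolution.} arXiv:2612.10907, 2026.
\bibitem{MM} \emph{Faster min max matrix multiplication.} arXiv:2612.21213, 2026.
\end{thebibliography}

\appendix
\section{Problem Definitions}\label{app}

In the $(1+\eps)$-approximate version of a problem, the weights are positive or $\infty$, and each output must lie between the true value and $1+\eps$ times that value.

\defproblem{Directed APSP}{A directed graph on $n$ vertices with positive edge weights}{Find the distance between every ordered pair of vertices}

\defproblem{Min-Plus Product}{Matrices $A,B$ of size $n\times n$}{Find $\min_x(A[i,x]+B[x,j])$ for all $i,j$}

\defproblem{Min-Plus Convolution and Min-Max Convolution}{Sequences $A,B$ indexed by $0,\ldots,n-1$}{For all $0\le o<n$, find $\min_{i+j=o}(A[i]+B[j])$, respectively $\min_{i+j=o}\max\{A[i],B[j]\}$}

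\defproblem{All-Edges Exact Triangle}{Matrices $A,B,T$ of size $n\times n$ whose entries are integers or $\bot$}{Decide for all $i,j$ whether $A[i,x]+B[x,j]=T[i,j]$ for some $x$}

\defproblem{All-Numbers 3SUM}{Finite sets $A,B,C$ of integers}{Decide for every $c\in C$ whether $c=a+b$ for some $a\in A$ and $b\in B$}

\end{document}
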